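\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\RR}{{\mathcal R}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{$SL_n$-Character Varieties, Graphs, and Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Sikora, in characteristic $0$ the coordinate ring of the
$SL_n$-character variety of $\pi_1(X)$ is the algebra of $n$-valent graphs
in $X$ modulo skein relations. We give a short, self-contained proof of this
theorem and of its relative version, for all $n$ and all groups, nilpotent
elements included. We adjoin a formal basis to the graphs, observe that the
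skein relation implies Cramer's rule, and then remove the basis by merging
its vectors into vertices. The proof uses neither the fundamental theorems
of invariant theory nor complete reducibility.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of \cite{Si}.
Let $X$ be a path connected space, let $G=\pi_1(X,x_0)$, and let $\RR$ be
the coordinate ring of the scheme of $SL_n$-representations of $G$ over a
field $R$ of characteristic $0$. The theorem identifies two algebras of
graphs in $X$ with two algebras of invariants,
$$\A_n(X)\simeq \RR^{GL_n(R)},\qquad \A_n(X,x_0)\simeq M_n(\RR)^{GL_n(R)}.$$
The case $n=2$ goes back to \cite{BH,Bu,PS}.

The proof in \cite{Si} starts from the first and second fundamental theorems
for invariants of matrices \cite{Pr1,Ra}, which depend on Schur--Weyl duality
and on the representation theory of symmetric groups. It then passes from
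generic matrices to $G$ by means of a trace formula for the determinant,
Reynolds operators, and the argument of \cite{Pr2}. Statements of this kind
can also be approached through a presentation of the category of
$SL_n$-modules by webs \cite{CKM}, but such a presentation is itself a form
of the two fundamental theorems.

We need none of these results. We allow edges of graphs to end at
\emph{pins} of $n$ colors, which play the role of $n$ generic vectors, and
we impose no new relations. The proof then rests on two observations.
\begin{itemize}
\item Resolving one graph in two ways gives Cramer's rule. Hence the pins
become a basis once their determinant $\Delta$ is inverted. The group $G$
acts on this basis by matrices in $SL_n$, and the universal property of
$\RR$ turns functions into graphs with pins.
\item Pins can be removed by merging them into $n$-valent sinks in all
possible ways. This operation sends $\Delta^k$ to a positive integer, so it
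also removes the denominators.
\end{itemize}
Injectivity and surjectivity follow together. The only tools are
determinants and the Leibniz rule. The proof works over every commutative
$\Q$-algebra, and it gives a formula for the inverse isomorphism.

Our argument borrows ideas from several sources.

\smallskip
{\bf Skein theory.} The state sum of Section 4 is Sikora's, and so is the
device of resolving a graph in two ways \cite[Lemma 5.6]{Si}. Pins resemble
the endpoints in the stated skein modules of L\^e and Sikora \cite{LS}. For
a $3$-manifold with one marking, the classical limit of the stated module was
identified with $\RR$ by Korinman and Murakami \cite{KM} for $n=2$, and by
Wang \cite{Wa} for all $n$. The paper \cite{KM} also recovers the
$SL_2$-character ring in this way. In stated skein modules the rule for
cutting a strand is a defining relation. For us it is a lemma, and this is
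why the pins are easy to remove. For determinant identities drawn as
diagrams of actual tensors, see \cite{MP}.

{\bf Tensor categories.} The strategy of adjoining a basis to an object of
dimension $n$, and then showing that nothing was lost, is due to Deligne
\cite[\S 7]{De}; compare \cite{OS}. Deligne splits off one vector at a time,
whereas we adjoin all $n$ at once.

{\bf Classical invariant theory.} Merging pins is a graphical form of
Cayley's $\Omega$-process, with which Hilbert \cite{Hi} constructed
invariants; see \cite[\S 4.3]{St}. Our proof of surjectivity follows his
pattern. A similar rule for integration over $SU_n$ appears in \cite{Cr}.
What we add is that the process can be performed on the graphs themselves,
before they are known to be functions, and that it then proves injectivity
too.

\smallskip
Section 2 fixes the algebraic notation. In Section 3 we recall the skein
algebras and state Sikora's results as Theorems \ref{maps} and \ref{main}.
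The first, which only constructs the maps, is proved in Section 4. The new
argument is in Section 5. Section 6 records the formula for the inverse.

\section{Background from representation theory}

Let $G$ be any group, $R$ a commutative ring with $1$, and $n\geq 1$. Let
$\RR=Rep_n^R(G)$ be the commutative $R$-algebra generated by the entries of
$n\times n$ matrices $\rho(g)$, $g\in G$, subject to the relations
$\rho(g)\rho(g')=\rho(gg')$ and $\det\rho(g)=1$. The representation $\rho$
is \emph{universal}: if $S$ is a commutative $R$-algebra and
$r:G\to SL_n(S)$ is a representation, then exactly one $R$-algebra
homomorphism $h:\RR\to S$ satisfies $h(\rho(g))=r(g)$ for all $g$. Here and
below, maps defined on a ring are applied to matrices entry by entry.

For $A\in GL_n(R)$ define $f_A:\RR\to\RR$ by
$f_A(\rho(g))=A^{-1}\rho(g)A$. The group $GL_n(R)$ acts on $\RR$ by the maps
$f_A$, and on $M_n(\RR)$ by $F\mapsto Af_A(F)A^{-1}$. The matrices $\rho(g)$
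are invariant. The trace and the inclusion of scalar matrices take invariants
to invariants.

Let $y=(y_{ij})$ be an $n\times n$ matrix of indeterminates, and define
$$f_y:\RR\to\RR[y,1/\det y]\quad\text{by}\quad
f_y(\rho(g))=y^{-1}\rho(g)y.$$

\begin{lemma}\label{generic}
If $R$ is a $\Q$-algebra and $F\in M_n(\RR)^{GL_n(R)}$, then
$yf_y(F)y^{-1}=F$.
\end{lemma}

\begin{proof}
The difference of the two sides vanishes at every $y=A\in GL_n(\Q)$. After
multiplication by a high power of $\det y$, its entries are polynomials which
vanish on all of $M_n(\Q)$. Their coefficients lie in the $\Q$-vector space
$\RR$, so they are zero.
\end{proof}

Let $\Omega=\det(\partial/\partial y_{ij})$. For $k\geq 0$ define an
$\RR$-linear map $\omega_k:\RR[y]\to\RR$ by
$\omega_k(P)=(\Omega^kP)|_{y=0}$. Writing
$(\det y)^k=\sum_\alpha a_\alpha y^\alpha$ in multi-index notation, we have
$\Omega^k=\sum_\alpha a_\alpha\partial^\alpha$. Therefore
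\begin{equation}\label{ck}
c_k:=\omega_k\bigl((\det y)^k\bigr)=\sum_\alpha \alpha!\,a_\alpha^2
\quad\text{is a positive integer.}
\end{equation}

\section{Skein algebras}

Let $X$ be a path connected space and $G=\pi_1(X,x_0)$, with identity $e$.
Paths are composed from left to right.

A \emph{closed graph} is a finite oriented graph in which every vertex is an
$n$-valent source or an $n$-valent sink, and the edges at each vertex are
numbered $1,\dots,n$. Oriented loops without vertices are allowed. A
\emph{relative graph} has in addition two distinguished $1$-valent vertices:
the \emph{entry}, where an edge begins, and the \emph{exit}, where an edge
ends. We never call these two a source or a sink. A \emph{graph in $X$} is a
continuous map from a graph to $X$ which sends the entry and the exit, if
present, to $x_0$. It is considered up to isomorphism of graphs and up to
homotopy fixing the entry and the exit.\footnote{In \cite{Si} relative graphs
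lie in $X\times[0,1]$. The projection to $X$ is a bijection on homotopy
classes, and it respects the relations and the product.}

Suppose that a sink $v$ and a source $w$ of $D$ lie at the same point of $X$.
For $\sigma\in S_n$, form $D_\sigma$ by deleting $v$ and $w$ and joining the
$a$-th edge entering $v$ to the $\sigma(a)$-th edge leaving $w$, for every
$a$. Let $L_g$ be a loop in the conjugacy class of $g\in G$, and let $E_g$ be
the relative graph consisting of one edge which represents $g$.

\begin{definition}
The skein algebras $\A_n(X)$ and $\A_n(X,x_0)$ are the $R$-modules generated
by closed and by relative graphs in $X$, respectively, subject to the
relations
\begin{equation}\label{skein}
D=\sum_{\sigma\in S_n}\epsilon(\sigma)D_\sigma,\qquad D\sqcup L_e=nD,
\end{equation}
where $\epsilon$ denotes the sign. Closed graphs are multiplied by disjoint
union. Relative graphs are multiplied by joining the exit of the first factor
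to the entry of the second.
\end{definition}

Disjoint union makes $\A_n(X,x_0)$ a module over $\A_n(X)$. Joining the exit
of a graph to its own entry defines a linear map
$\T:\A_n(X,x_0)\to\A_n(X)$, and $\T(DE_e)=nD$ for $D\in\A_n(X)$.

Any sink can be moved to any source and then \emph{resolved} against it by
(\ref{skein}). Counting edges shows that a graph has equally many sinks and
sources. This gives the following.

\begin{fact}\label{span}
The products $L_{g_1}\cdots L_{g_m}$, $m\geq 0$, span $\A_n(X)$. The products
$L_{g_1}\cdots L_{g_m}E_g$ span $\A_n(X,x_0)$.
\end{fact}

The next two statements are Theorems 3.6 and 3.7 of \cite{Si}, where the
second is given for fields.

\begin{theorem}\label{maps}
There are unique $R$-algebra homomorphisms
$$\theta:\A_n(X)\to\RR^{GL_n(R)},\qquad
\Theta:\A_n(X,x_0)\to M_n(\RR)^{GL_n(R)}$$
with $\theta(L_g)=\Tr\rho(g)$, $\Theta(E_g)=\rho(g)$, and
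$\Theta(DE_e)=\theta(D)\,\mathrm{Id}$ for $D\in\A_n(X)$. They satisfy
$\theta\circ\T=\Tr\circ\,\Theta$.
\end{theorem}

\begin{theorem}\label{main}
If $R$ is a $\Q$-algebra, for example a field of characteristic $0$, then
$\theta$ and $\Theta$ are isomorphisms.
\end{theorem}

\section{Proof of Theorem \ref{maps}}

Move all vertices of a graph $D$ to $x_0$, so that every edge is labeled by
an element of $G$. A \emph{state} assigns a number in $\{1,\dots,n\}$ to each
of the two ends of each edge. Its weight is the product of the following
factors:
\begin{itemize}
\item $\rho(g)_{ij}$ for each edge labeled $g$ which has $i$ at its beginning
and $j$ at its end;
\item $\epsilon(i_1,\dots,i_n)$ for each source or sink which has $i_a$ on
its $a$-th edge, this sign being $0$ if two of the indices agree;
\item $\Tr\rho(g)$ for each loop $L_g$.
\end{itemize}
If $D$ is closed, let $Z(D)\in\RR$ be the sum of the weights of all states.
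If $D$ is relative, let $Z(D)$ be the matrix whose $(i,j)$ coefficient is the
sum over the states with $i$ at the entry and $j$ at the exit.

A homotopy between two such positions of $D$ drags each vertex around a
closed path. This multiplies the labels at a source on the left, or the
labels at a sink on the right, by a common element $g$. The identity
$$\sum_{i_1,\dots,i_n}\epsilon(i_1,\dots,i_n)\prod_a\rho(g)_{i_aj_a}
=\det\rho(g)\,\epsilon(j_1,\dots,j_n)=\epsilon(j_1,\dots,j_n)$$
and its transpose show that $Z(D)$ does not change. Moreover, $Z$ respects
(\ref{skein}), because $\Tr\rho(e)=n$ and
$$\epsilon(i_1,\dots,i_n)\,\epsilon(j_1,\dots,j_n)
=\det(\delta_{i_a,j_b})_{a,b}
=\sum_{\sigma\in S_n}\epsilon(\sigma)\prod_a\delta_{i_a,j_{\sigma(a)}},$$
while summing over the common index of two joined edges multiplies their
matrices. For the same reason $Z$ takes products to products and $\T$ to
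$\Tr$. Let $\theta$ and $\Theta$ be the maps induced by $Z$. They have the
required values. By Fact \ref{span} they are unique and their images consist
of invariants. \qed

\section{Proof of Theorem \ref{main}}

From now on $R$ is a $\Q$-algebra.

A \emph{pinned graph} is defined like a closed or relative graph in $X$,
except that edges may also end at additional $1$-valent vertices, called
\emph{pins}. Each pin has a color in $\{1,\dots,n\}$, lies at $x_0$, and
stays there during homotopies. Pins do not count as sinks. Let $B$ and $B'$
be the $R$-modules generated by closed and by relative pinned graphs,
respectively, subject only to (\ref{skein}). Under disjoint union $B$ is a
commutative algebra and $B'$ is a $B$-module. There are evident maps
$\A_n(X)\to B$ and $\A_n(X,x_0)\to B'$, which we omit from the notation.

Extend the state sum by giving a pin of color $c$ the factor $y_{ic}$ when
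the state has the value $i$ at that pin. The verification in Section 4 is
unchanged. We obtain maps
$$Z:B\to\RR[y],\qquad Z:B'\to M_n(\RR[y]),$$
which take disjoint unions to products.

We shall write graphs in terms of pieces whose free ends lie at $x_0$.
Juxtaposition joins an outgoing end on the left to an incoming end on the
right, and otherwise means disjoint union. An identity between pieces is
asserted for every way of completing them to a pinned graph. An arc
representing $g\in G$ is denoted by $g$; in particular $e$ is the constant
arc. Let $p_j$ be a constant arc ending at a pin of color $j$. Let
$[w_1,\dots,w_n]$ denote a source at $x_0$ whose $a$-th edge continues as
$w_a$. Put
$$\Delta=[p_1,\dots,p_n]\in B,\qquad
q_i=[p_1,\dots,p_{i-1},e,p_{i+1},\dots,p_n].$$
Thus $p_j$ has one incoming free end and $q_i$ has one outgoing free end.
For example, $q_i\,g\,p_j\in B$ and $p_i\,q_j\in B'$.

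\begin{lemma}[Cramer's rule]\label{cramer}
The source $[w_1,\dots,w_n]$ is skew-symmetric in $w_1,\dots,w_n$, and
\begin{equation}\label{cut}
\Delta\, e=\sum_{i=1}^n p_i\,q_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be the piece, mapped to $x_0$, which consists of a source and a
sink sharing their $a$-th edges for all $a<n$. Its incoming end is on the
$n$-th edge of the sink, and its outgoing end is on the $n$-th edge of the
source. Let $c(\sigma)$ be the number of cycles of $\sigma\in S_n$. Since
$\sum_\sigma\epsilon(\sigma)t^{c(\sigma)}=t(t-1)\cdots(t-n+1)$, resolving
$\beta$ gives
$$\beta=\sum_\sigma\epsilon(\sigma)\,n^{c(\sigma)-1}\,e=(n-1)!\,e.$$

In particular, the closure of $\beta$ equals $n!$. Place this closure next to
a source $[w_1,\dots,w_n]$, and resolve its sink against that source instead:
$$n!\,[w_1,\dots,w_n]=
\sum_\sigma\epsilon(\sigma)\,[w_{\sigma(1)},\dots,w_{\sigma(n)}].$$
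The right side is skew-symmetric, which proves the first claim.

Now place $\beta$ next to $\Delta$, and resolve the sink of $\beta$ against
the source of $\Delta$. By skew-symmetry,
\begin{align*}
(n-1)!\,\Delta\,e=\Delta\,\beta
&=\sum_\sigma\epsilon(\sigma)\,
p_{\sigma(n)}\,[p_{\sigma(1)},\dots,p_{\sigma(n-1)},e]\\
&=\sum_\sigma p_{\sigma(n)}\,q_{\sigma(n)}
=(n-1)!\sum_i p_i\,q_i.\qedhere
\end{align*}
\end{proof}

Let $B_\Delta$ and $B'_\Delta$ be the localizations at the powers of
$\Delta$. For $g\in G$ define a matrix $r(g)\in M_n(B_\Delta)$ by
$$r(g)_{ij}=\Delta^{-1}\,q_i\,g\,p_j.$$

\begin{lemma}\label{rep}
The map $r$ is a representation $G\to SL_n(B_\Delta)$, and
$$L_g=\Tr r(g)\ \text{ in } B_\Delta,\qquad
E_g=\Delta^{-1}\sum_{i,j}r(g)_{ij}\,p_i\,q_j\ \text{ in } B'_\Delta.$$
\end{lemma}

\begin{proof}
Applying (\ref{cut}) between $g$ and $g'$ in $q_i\,g\,g'\,p_j$ gives
$r(gg')=r(g)r(g')$. Applying it at one point of $L_g$, or at both ends of
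$E_g$, gives the two displayed formulas. Applying it at the beginning of
$g\,p_j$ gives $g\,p_j=\sum_i r(g)_{ij}\,p_i$. Drag the source of $\Delta$
around $g^{-1}$ and expand by skew-symmetry:
$$\Delta=[g\,p_1,\dots,g\,p_n]=\det r(g)\,\Delta.$$
Hence $\det r(g)=1$.
\end{proof}

By universality there is a homomorphism $h:\RR\to B_\Delta$ with
$h(\rho(g))=r(g)$. Define
$$\Phi:M_n(\RR)\to B'_\Delta,\qquad
\Phi(F)=\Delta^{-1}\sum_{i,j}h(F_{ij})\,p_i\,q_j.$$
Since $Z(\Delta)=\det y$, the maps $Z$ extend to $B_\Delta$ and $B'_\Delta$
once $\det y$ is inverted in their targets.

\begin{lemma}\label{inverse}\
\begin{enumerate}
\item $\Phi(\Theta(D))=D$ in $B'_\Delta$, for every $D\in\A_n(X,x_0)$.
\item $Z(\Phi(F))=F$, for every $F\in M_n(\RR)^{GL_n(R)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{rep} gives this for $D=L_{g_1}\cdots L_{g_m}E_g$, and these
elements span.

(2) As a function of the index at the free end, the state sum of $p_j$ is
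the $j$-th column of $y$. The state sum of $q_i$ is the list of cofactors of
the $i$-th column of $y$, that is, the $i$-th row of $(\det y)\,y^{-1}$. Thus
$Z(r(g))=y^{-1}\rho(g)y$, and so $Z\circ h=f_y$. It follows that
$Z(\Phi(F))=yf_y(F)y^{-1}$, which equals $F$ by Lemma \ref{generic}.
\end{proof}

It remains to remove the pins.

\begin{lemma}\label{merge}
For every $k\geq0$ there are $R$-linear maps $C_k:B\to\A_n(X)$ and
$C_k:B'\to\A_n(X,x_0)$ such that
\begin{enumerate}
\item $Z(C_k(b))=\omega_k(Z(b))$, for every $b$ in $B$ or in $B'$;
\item $C_k(\Delta^kD)=c_kD$, for every $D\in\A_n(X,x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be a graph with exactly $k$ pins of each color. Number the pins of
each color by $1,\dots,k$. For each $u$, merge the $n$ pins numbered $u$ into
one sink, and order the edges of this sink by the colors. Let $C_k(b)$ be the
sum of the resulting graphs over all $(k!)^n$ numberings. Put $C_k(b)=0$ for
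all other pinned graphs. Homotopies fix the pins and the relations
(\ref{skein}) do not involve them, so $C_k$ is well defined.

(1) Fix a state of a pinned graph $b$. The pins contribute to its weight a
monomial with one factor $y_{ic}$ for each pin. We have
$$\Omega=\sum_{i_1,\dots,i_n}\epsilon(i_1,\dots,i_n)\,
\frac{\partial}{\partial y_{i_11}}\cdots\frac{\partial}{\partial y_{i_nn}}.$$
By the Leibniz rule, the value of $\omega_k$ on the monomial is a sum over
the ways of distributing all the pins among the $k$ copies of $\Omega$ so
that each copy receives one pin of each color. These are the numberings
above, and there are none unless $b$ has $k$ pins of each color. A copy of
$\Omega$ whose pins have indices $i_1,\dots,i_n$, listed by color,
contributes $\epsilon(i_1,\dots,i_n)$. This is the factor of the sink into
which those pins are merged. Summing over all states gives (1).

(2) Since $D$ has no pins, $C_k(\Delta^kD)=C_k(\Delta^k)D$. The graphs in
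$C_k(\Delta^k)$ are mapped entirely to $x_0$, so they resolve into trivial
loops. Hence $C_k(\Delta^k)$ is a scalar $\lambda\in R$. By (1),
$\lambda=\omega_k((\det y)^k)=c_k$ in $\RR$. The same equality holds in $R$,
because the trivial representation gives an $R$-algebra map $\RR\to R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{ck}), every $c_k$ is invertible in $R$.

Suppose that $\Theta(D)=0$. By Lemma \ref{inverse}(1), $D$ vanishes in
$B'_\Delta$. This means that $\Delta^kD=0$ in $B'$ for some $k$. Then
$c_kD=C_k(\Delta^kD)=0$ in $\A_n(X,x_0)$. Thus $\Theta$ is injective.

Let $F\in M_n(\RR)^{GL_n(R)}$, and write $\Phi(F)=\Delta^{-k}b$ with
$b\in B'$. By Lemma \ref{inverse}(2), $Z(b)=(\det y)^kF$ after $\det y$ is
inverted. Multiplying $b$ by a power of $\Delta$ and increasing $k$
accordingly, we may assume that this equality holds in $M_n(\RR[y])$. Then
$\Theta(C_k(b))=\omega_k((\det y)^kF)=c_kF$. Thus $\Theta$ is surjective.

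Finally, if $\theta(D)=0$ then $\Theta(DE_e)=0$, so $DE_e=0$ and
$nD=\T(DE_e)=0$. If $f\in\RR^{GL_n(R)}$, then $f\,\mathrm{Id}=\Theta(D')$
for some $D'$, and $nf=\theta(\T(D'))$. Hence $\theta$ is bijective as well.
\end{proof}

\section{$SL_n$-character varieties}

Theorem \ref{main} says that $\operatorname{Spec}\A_n(X)$ is the
$SL_n$-character variety of $G$ as a scheme. The proof also shows how to draw
a given function on this scheme, without first expressing it through traces.

\begin{corollary}
Let $f\in\RR^{GL_n(R)}$ be written as a polynomial of degree at most $k$ in
the elements $\rho(g)_{ij}$. Form $b\in B$ by replacing each $\rho(g)_{ij}$
with $q_i\,g\,p_j$ and multiplying each monomial of degree $m$ by
$\Delta^{k-m}$. Then $\theta^{-1}(f)=C_k(b)/c_k$.
\end{corollary}

\begin{proof}
By the proof of Lemma \ref{inverse}(2), and by Lemma \ref{generic} applied to
$f\,\mathrm{Id}$, we have $Z(b)=(\det y)^kf_y(f)=(\det y)^kf$. This holds
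already in $\RR[y]=\RR\otimes_\Q\Q[y]$, where $\det y$ is not a zero divisor.
Lemma \ref{merge}(1) now gives $\theta(C_k(b))=c_kf$.
\end{proof}

For example, take $f=\Tr\rho(g)$ and $k=1$. Then
$b=\sum_iq_i\,g\,p_i=\Delta L_g$ by (\ref{cut}). Merging the pins of $\Delta$
gives the closure of $\beta$, which equals $n!=c_1$. The formula therefore
returns $L_g$.

\begin{thebibliography}{CKM}

\bibitem[BH]{BH} G. W. Brumfiel, H. M. Hilden, \emph{$SL(2)$ representations
of finitely presented groups}, Contemp. Math. 187, Amer. Math. Soc., 1995.

\bibitem[Bu]{Bu} D. Bullock, \emph{Rings of $SL_2(\mathbb C)$-characters and
the Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997), 521--542.

\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer, S. Morrison, \emph{Webs and
quantum skew Howe duality}, Math. Ann. 360 (2014), 351--390.

\bibitem[Cr]{Cr} M. Creutz, \emph{On invariant integration over $SU(N)$},
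J. Math. Phys. 19 (1978), 2043--2046.

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The
Grothendieck Festschrift, Vol. II, Birkh\"auser, 1990, 111--195.

\bibitem[Hi]{Hi} D. Hilbert, \emph{\"Uber die Theorie der algebraischen
Formen}, Math. Ann. 36 (1890), 473--534.

\bibitem[KM]{KM} J. Korinman, J. Murakami, \emph{Relating quantum character
varieties and skein modules}, arXiv:2211.04252.

\bibitem[LS]{LS} T. T. Q. L\^e, A. S. Sikora, \emph{Stated $SL(n)$-skein
modules and algebras}, arXiv:2201.00045.

\bibitem[MP]{MP} S. Morse, E. Peterson, \emph{Trace diagrams, matrix minors,
and determinant identities}, arXiv:0903.1373.

\bibitem[OS]{OS} P. O'Sullivan, \emph{The structure of certain rigid tensor
categories}, C. R. Acad. Sci. Paris, Ser. I 340 (2005), 557--562.

\bibitem[Pr1]{Pr1} C. Procesi, \emph{The invariant theory of $n\times n$
matrices}, Adv. Math. 19 (1976), 306--381.

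\bibitem[Pr2]{Pr2} C. Procesi, \emph{A formal inverse to the
Cayley--Hamilton theorem}, J. Algebra 107 (1987), 63--74.

\bibitem[PS]{PS} J. H. Przytycki, A. S. Sikora, \emph{On skein algebras and
$Sl_2(\mathbb C)$-character varieties}, Topology 39 (2000), 115--148.

\bibitem[Ra]{Ra} Yu. P. Razmyslov, \emph{Identities with trace in full matrix
algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat.
38 (1974), 723--756.

\bibitem[Si]{Si} A. S. Sikora, \emph{$SL_n$-character varieties as spaces of
graphs}, Trans. Amer. Math. Soc. 353 (2001), 2773--2804; arXiv:math/9806016.

\bibitem[St]{St} B. Sturmfels, \emph{Algorithms in invariant theory}, 2nd
ed., Springer, 2008.

\bibitem[Wa]{Wa} Z. Wang, \emph{The classical limit for stated $SL_n$-skein
modules}, arXiv:2401.14753.

\end{thebibliography}

\end{document}
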